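\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\infdex}{infdex}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\A}{\mathcal{A}}

\title{The infinitesimal index and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the theorem of De Concini, Procesi and
Vergne that the {\em infinitesimal index} is well defined and invariant under
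deformations of the action form. The proof rests on one identity, Stokes'
formula for the twisted Duistermaat--Heckman distribution of a form which need
not be closed. The same identity gives the free action property.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a compact Lie group with Lie algebra $\g$. The symbol of a
transversally elliptic operator on a $G$-manifold $N$ defines a $K$-theory
class on the zero fiber of the moment map of $T^*N$, and the multiplicities of
its index form a function on the dual of $G$ (see \cite{At}). De Concini,
Procesi and Vergne \cite{DPV} introduced a cohomological counterpart of this
function, which is a distribution on $\g^*$.

Their construction applies to any oriented $G$-manifold $M$ with an invariant
real one form $\sigma$. Write its equivariant differential as
$\Omega=D\sigma=\mu+d\sigma$, where $\mu:M\to\g^*$, and put $M^0=\mu^{-1}(0)$.
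A class in $H^*_{G,c}(M^0)$ is represented by a compactly supported equivariant
form $\alpha$ which is closed near $M^0$. The main theorem of \cite{DPV}
(Theorem 3.5 there) states that
$$
\langle\infdex_G^\sigma([\alpha]),f\rangle
=\lim_{s\to\infty}\int_M\int_\g e^{is\Omega(x)}\alpha(x)\hat f(x)\,dx
$$
defines a module homomorphism from $H^*_{G,c}(M^0)$ to invariant distributions
on $\g^*$, and that this homomorphism is unchanged by deformations of $\sigma$
which preserve $M^0$. Our purpose is to simplify the proof of this theorem.

\subsection*{Outline of the article}

The first section fixes the notation for equivariant forms. In the second we
consider the above integral, without the parameter $s$, on a manifold $W$ {\em
with boundary}. For an invariant one form $\lambda$ with moment map
$\mu_\lambda$, and any compactly supported equivariant form $\alpha$, it
defines a distribution $F_W(\lambda,\alpha)$. Everything will follow from the
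next statement.

\begin{proposition*}
The distribution $F_W(\lambda,\alpha)$ is supported in
$\mu_\lambda(\supp\alpha)$, and
$$F_{\partial W}(\lambda,\alpha)=F_W(\lambda,D\alpha).$$
\end{proposition*}

In the third section we take $W=[0,1]\times M$. One formula then gives both the
existence of the limit and its invariance under deformations, while the case of
empty boundary gives independence of the representative. The entire proof of
the main theorem (Theorem \ref{main} below) consists of Proposition \ref{key}
and Subsection \ref{sub:main}. In Subsection \ref{sub:ext} the same formula
yields the extension to coefficients of moderate growth
\cite[Theorem 3.10]{DPV}.

The fourth section is not needed for the main theorem. There we apply the
proposition to a cobordism which is not a cylinder, and obtain the free action
property \cite[Theorem 4.15]{DPV}.

\bigskip

We now describe the relation with earlier work.

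The proof in \cite{DPV} makes three separate computations: a derivative in $s$,
an integral of an exact form, and a derivative along a path of action forms.
The last is written for straight paths, and the continuity of the limit in $f$
is left to the reader. Here the three computations are cases of one identity.
No integral is differentiated in $s$ or along the path, all smooth paths are
allowed, and continuity is automatic. The underlying reasons for the theorem
are those of \cite{DPV}: $\Omega$ is exact, and $\mu$ has no zero on the
support of $D\alpha$. For the free action property, one cobordism replaces the
normal form of the moment map, the deformation of the action form and the
rescaling used in \cite{DPV}. The final integration over the fiber is theirs.

Localization by means of $e^{isD\sigma}$ is due to Witten \cite{Wi}. Paradan
\cite{Pa} developed it in equivariant cohomology with generalized coefficients,
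and it is explained in \cite{DPV} how the infinitesimal index can be recovered
from his construction by Fourier transform.

For closed $\alpha$, the $F_W(\lambda,\alpha)$ are the twisted
Duistermaat--Heckman distributions of \cite{JK}, \cite{Pa}, \cite{Wo}. Their
support property is standard, and it is also used in \cite{DPV}. The use of
Stokes' formula to prove cobordism invariance of such distributions goes back
to Guillemin and Sternberg and to Ginzburg, Guillemin and Karshon \cite{GGK}.
The twisted case, with closed forms, is treated by Harada and Karshon
\cite[Section 5]{HK}. We borrow this idea. What we add is to allow
$D\alpha\ne0$ and to keep the interior term $F_W(\lambda,D\alpha)$, whose
support moves to infinity when $\lambda$ is dilated. The cobordism of the
fourth section is the classical deformation to the normal cone
\cite[Chapter 5]{Fu}.

No result of \cite{DPV} is used in our proofs. References to that article
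follow the numbering of its arXiv version.

\section{Equivariant de Rham cohomology}

Let $W$ be a $G$-manifold, possibly with boundary. For $x\in\g$, let $\iota_x$
be contraction with the vector field
$v_x(w)=\frac{d}{d\epsilon}\exp(-\epsilon x)\cdot w|_{\epsilon=0}$. Let
$\A_{G,c}(W)=(S[\g^*]\otimes\A_c(W))^G$ be the space of equivariant polynomial
maps from $\g$ to compactly supported complex forms on $W$. We write
$\supp\alpha$ for the smallest closed set containing the supports of all the
$\alpha(x)$. The equivariant differential
$$D\alpha(x)=d(\alpha(x))-\iota_x(\alpha(x))$$
is an odd derivation of square zero, and it commutes with equivariant pull
backs.

Orientations are always assumed to be invariant under the group, and $\int_W$
denotes the integral of the component of exterior degree $\dim W$. A
contraction has no component in this degree. Hence Stokes' formula gives, for
$\beta$ with compact support,
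\begin{equation}\label{stokes}
\int_W D\beta(x)=\int_{\partial W}\beta(x).
\end{equation}

\begin{definition}
For a closed invariant subset $Z\subset W$, the space $H^*_{G,c}(Z)$ is the
cohomology of the complex $\A_{G,c}(W)/\A_{G,c}(W\setminus Z)$.
\end{definition}

This is the definition of \cite{DPV}. A class is represented by a form
$\alpha\in\A_{G,c}(W)$ such that $\supp D\alpha$ misses $Z$. The class is zero
exactly when $\alpha=D\beta+\eta$, with $\beta,\eta\in\A_{G,c}(W)$ and
$\supp\eta$ disjoint from $Z$.

\section{Basic definitions}

\subsection{Action forms}

An {\em action form} on $W$ is an invariant real one form $\lambda$. Its {\em
moment map} $\mu_\lambda:W\to\g^*$ is given by
$\langle\mu_\lambda,x\rangle=-\iota_x\lambda$, so that
$$D\lambda(x)=\langle\mu_\lambda,x\rangle+d\lambda .$$

\subsection{Twisted Duistermaat--Heckman distributions}

Fix an invariant Euclidean norm on $\g^*$. Choose Lebesgue measures $d\xi$ on
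$\g^*$ and $dx$ on $\g$ such that
$$
\hat f(x)=\int_{\g^*}e^{-i\langle\xi,x\rangle}f(\xi)\,d\xi,\qquad
f(\xi)=\int_\g e^{i\langle\xi,x\rangle}\hat f(x)\,dx .
$$
A polynomial $Q\in S[\g^*]$ acts on distributions on $\g^*$ by $Q(i\partial)$.

\begin{definition}
Let $W$ be oriented, $\lambda$ an action form and $\alpha\in\A_{G,c}(W)$. For
$f\in C_c^\infty(\g^*)$, put
\begin{equation}\label{defF}
\langle F_W(\lambda,\alpha),f\rangle
=\int_W\int_\g e^{iD\lambda(x)}\alpha(x)\hat f(x)\,dx .
\end{equation}
\end{definition}

The integral converges absolutely, because $\alpha$ has compact support and
$\hat f$ decreases rapidly. In $F_{\partial W}(\lambda,\alpha)$ it is
understood that $\lambda$ and $\alpha$ are restricted to the boundary.

\begin{proposition}\label{key}\leavevmode
\begin{enumerate}
\item $F_W(\lambda,\alpha)$ is an invariant distribution supported in the
compact set $\mu_\lambda(\supp\alpha)$. It is $S[\g^*]^G$-linear in $\alpha$.
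\item $F_{\partial W}(\lambda,\alpha)=F_W(\lambda,D\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\alpha(x)=\sum_jQ_j(x)\alpha_j$ with linearly independent
polynomials $Q_j$, so that $\supp\alpha_j\subset\supp\alpha$. By Fourier
inversion,
$$
\langle F_W(\lambda,\alpha),f\rangle
=\sum_j\int_W\big((Q_j(-i\partial)f)\circ\mu_\lambda\big)\,
e^{id\lambda}\alpha_j .
$$
This is bounded in terms of finitely many derivatives of $f$ on
$\mu_\lambda(\supp\alpha)$, so it is a distribution supported there. The
formula also shows the linearity over $S[\g^*]^G$. Invariance follows from
\eqref{defF}, since $x\mapsto\int_We^{iD\lambda(x)}\alpha(x)$ is an invariant
function.

(2) As $D^2\lambda=0$, we have $D(e^{iD\lambda}\alpha)=e^{iD\lambda}D\alpha$.
Apply \eqref{stokes} to $e^{iD\lambda}\alpha$ and integrate against
$\hat f(x)\,dx$.
\end{proof}

\section{Construction of the infinitesimal index}

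Throughout this section $M$ is an oriented $G$-manifold without boundary,
$\sigma$ is an action form on $M$ with moment map $\mu$, and we put
$\Omega=D\sigma$ and $M^0=\mu^{-1}(0)$.

\subsection{The main theorem}\label{sub:main}

Let $\sigma_t$, $t\in[0,1]$, be a smooth curve of action forms with moment maps
$\mu_t$, and let $0<a\le b$. On the cylinder $W=[0,1]\times M$, with $G$ acting
trivially on $[0,1]$, consider the action form
$$
\lambda=\big((1-t)a+tb\big)\sigma_t,\qquad\text{for which}\qquad
\mu_\lambda=\big((1-t)a+tb\big)\mu_t .
$$
Pull back a form $\alpha\in\A_{G,c}(M)$ to $W$. Then Proposition \ref{key}(2)
reads
\begin{equation}\label{cyl}
F_M(b\sigma_1,\alpha)-F_M(a\sigma_0,\alpha)=F_W(\lambda,D\alpha).
\end{equation}
Suppose that no $\mu_t$ has a zero on $\supp D\alpha$. By compactness there is
$\rho>0$ with $|\mu_t|\ge\rho$ on $\supp D\alpha$ for all $t$. Thus
$|\mu_\lambda|\ge\rho a$ on $[0,1]\times\supp D\alpha$, and Proposition
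\ref{key}(1) gives
\begin{equation}\label{ball}
F_M(b\sigma_1,\alpha)=F_M(a\sigma_0,\alpha)\quad\text{on the ball }
|\xi|<\rho a .
\end{equation}

Now let $\alpha$ represent a class in $H^*_{G,c}(M^0)$.

{\em Existence.} Apply \eqref{ball} to the constant curve $\sigma_t=\sigma$. On
any given ball, $F_M(s\sigma,\alpha)$ is independent of $s$ for large $s$. So
its limit exists and is an invariant distribution, which is
$S[\g^*]^G$-linear in $\alpha$.

{\em Independence of the representative.} Let $\alpha=D\beta+\eta$, where
$\supp\eta$ misses $M^0$. Since $\partial M$ is empty,
$F_M(s\sigma,D\beta)=0$. The distribution $F_M(s\sigma,\eta)$ is supported in
$s\mu(\supp\eta)$, which misses any given ball for large $s$. So the limit is
zero.

{\em Deformations.} If $\mu_t^{-1}(0)=M^0$ for all $t$, apply \eqref{ball} with
$a=b=s$ and let $s\to\infty$. The limits for $\sigma_0$ and $\sigma_1$ are
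equal.

This proves the following theorem.

\begin{theorem}[De Concini--Procesi--Vergne]\label{main}
Let $[\alpha]\in H^*_{G,c}(M^0)$ and $f\in C_c^\infty(\g^*)$. The integral in
\begin{equation}\label{lim}
\langle\infdex_G^\sigma([\alpha]),f\rangle
:=\lim_{s\to\infty}\int_M\int_\g e^{is\Omega(x)}\alpha(x)\hat f(x)\,dx
\end{equation}
is independent of $s$ for large $s$, and this formula defines a homomorphism of
$S[\g^*]^G$-modules
$$\infdex_G^\sigma:H^*_{G,c}(M^0)\to\mathcal D'(\g^*)^G .$$
If $\sigma_t$ is a smooth curve of action forms through $\sigma$ whose moment
maps all have zero set $M^0$, then $\infdex_G^{\sigma_t}=\infdex_G^\sigma$.
\end{theorem}

In particular $\infdex_G^\sigma$ depends only on $\mu$, as one sees by joining
two action forms with the same moment map by a segment.

\begin{remark}
For a given $\alpha$, Formula \eqref{ball} allows the zero set of $\mu_t$ to
vary, provided that it stays away from $\supp D\alpha$.
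\end{remark}

\subsection{Extension to coefficients of moderate growth}\label{sub:ext}

A smooth equivariant map $\alpha:\g\to\A_c(M)$ has {\em moderate growth} if all
the $\alpha(x)$ are supported in one compact set, and each partial derivative
of its coefficients is bounded by a polynomial in $x$, locally uniformly on
$M$. Using these forms in place of polynomial ones, we obtain the space
$\mathcal H^{\infty,m}_{G,c}(M^0)$ of \cite{DPV}.

Formula \eqref{defF} makes sense for such forms and for $f$ in the Schwartz
space $\mathcal S(\g^*)$. Invariance, Proposition \ref{key}(2) and Formula
\eqref{cyl} hold with the same proofs. We only have to replace the support
property by an estimate.

Let $\eta$ have moderate growth, and put
$\eta_f(\xi)=\int_\g e^{i\langle\xi,x\rangle}\eta(x)\hat f(x)\,dx$, a form on
$M$. Measure forms with a Riemannian metric. Integration by parts in $x$ gives,
for each $k\geq0$,
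$$\sup_M|\eta_f(\xi)|\le q_k(f)\,(1+|\xi|)^{-k},$$
where $q_k$ is a continuous seminorm on $\mathcal S(\g^*)$. Whether $W$ is $M$
or the cylinder, we have
$$\langle F_W(\lambda,\eta),f\rangle=\int_We^{id\lambda}\,\eta_f(\mu_\lambda),$$
where $\eta_f(\xi)$ is evaluated at $\xi=\mu_\lambda(w)$ at the point $w$.
Taking $k=0$, we see that $F_W(\lambda,\eta)$ is tempered.

Take now $W$ and $\lambda$ as in \eqref{cyl}, with $1\le a\le b\le a+1$, and
suppose that no $\mu_t$ has a zero on $\supp\eta$. On $[0,1]\times\supp\eta$ we
have $|\mu_\lambda|\ge\rho a$ for some $\rho>0$, and $d\lambda=O(a)$, so that
$e^{id\lambda}=O(a^{\dim M+1})$. With $k=\dim M+3$ we get
\begin{equation}\label{est}
|\langle F_W(\lambda,\eta),f\rangle|\le a^{-2}q(f).
\end{equation}
The continuous seminorm $q$ does not depend on $a$ or $b$. It depends on $\eta$
only through a compact set containing $\supp\eta$, on which no $\mu_t$
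vanishes, and finitely many of the growth bounds. For the same reasons
$\langle F_M(s\sigma,\eta),f\rangle=O(s^{-2})$ if $\supp\eta$ misses $M^0$.

Let $\alpha$ represent a class in $\mathcal H^{\infty,m}_{G,c}(M^0)$. Use
\eqref{cyl} for the constant curve and \eqref{est} with $\eta=D\alpha$.
Proceeding in steps of length at most one, we find
\begin{equation}\label{cauchy}
|\langle F_M(s\sigma,\alpha)-F_M(a\sigma,\alpha),f\rangle|
\le q(f)\sum_{j\ge0}(a+j)^{-2}\qquad(s\ge a\ge1).
\end{equation}
Hence the limit \eqref{lim} exists and, taking $a=1$, it is tempered. It
vanishes on exact forms by Proposition \ref{key}(2), and on forms supported
away from $M^0$ by the bound $O(s^{-2})$. Finally \eqref{cyl} and \eqref{est}
with $a=b=s$ give invariance under deformations. We have proved the following.

\begin{theorem}[De Concini--Procesi--Vergne]\label{growth}
Formula \eqref{lim}, with $f$ a Schwartz function, defines a map
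$$\infdex_G^\sigma:\mathcal H^{\infty,m}_{G,c}(M^0)\to\mathcal S'(\g^*)^G ,$$
which is constant along smooth curves of action forms with zero set $M^0$.
\end{theorem}

By Fubini's theorem, this also says that the functions
$\int_Me^{is\Omega(x)}\alpha(x)$ converge, as tempered generalized functions on
$\g$, to the Fourier transform of $\infdex_G^\sigma([\alpha])$.

\section{Two properties of the infinitesimal index}

\subsection{Cobordism}

Let $W$ be an oriented $G$-manifold with boundary, with an action form
$\lambda$.

\begin{proposition}
The restriction to $\partial W$ of any class
$[\alpha]\in H^*_{G,c}(\mu_\lambda^{-1}(0))$ has infinitesimal index zero.
\end{proposition}

\begin{proof}
By Proposition \ref{key}, $F_{\partial W}(s\lambda,\alpha)$ is supported in
$s\mu_\lambda(\supp D\alpha)$, which misses any given ball for large $s$.
\end{proof}

\subsection{Free action}

Let $L$ be a second compact Lie group, with Lie algebra $\fl$ of dimension $r$.
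Let $N$ be an oriented $G\times L$-manifold without boundary, with action form
$\sigma$, moment map $\mu=(\mu_G,\mu_L)$ and $N^0=\mu^{-1}(0)$. Suppose that
$L$ acts freely and that $0$ is a regular value of $\mu_L$. Put
$P=\mu_L^{-1}(0)$, and let $\pi:P\to M=P/L$ be the quotient map. The form
$\sigma|_P$ is basic, so it equals $\pi^*\sigma_M$ for an action form
$\sigma_M$ on $M$, and $N^0=\pi^{-1}(M^0)$.

Let $[\gamma]\in H^*_{G,c}(M^0)$. Its pull back
$\pi^*[\gamma]\in H^*_{G\times L,c}(N^0)$ is represented by a form
$\psi\in\A_{G\times L,c}(N)$, closed near $N^0$, with $\psi|_P=\pi^*\gamma$.
(Extend $\pi^*\gamma$ to an invariant tubular neighborhood and cut it off.)

Choose a $G$-invariant connection form $\omega$ for the action of $L$ on $N$,
normalized by $-\iota_x\omega=x$ for $x\in\fl$. Any $G$-invariant connection
form on $P$ is the restriction of such a form, by extension and averaging. Let
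$R$ be the curvature, that is the horizontal part of $d\omega$, and put
$R_y=R-\iota_y\omega$ for $y\in\g$. Let $\omega_j$ and $\zeta_j$ be the
components of $\omega$ and of $\zeta\in\fl^*$ in dual bases, and put
$$\nu=d\zeta_1\wedge\omega_1\wedge\cdots\wedge d\zeta_r\wedge\omega_r .$$
We orient $P\times\fl^*$ by identifying it, through $d\mu_L$, with the normal
bundle of $P$ in $N$. The form $\nu$ orients the fibers $L\times\fl^*$ of
$P\times\fl^*\to M$, and this determines the orientation of $M$. On these
fibers $\nu$ defines a product measure $dl\,d\zeta$, with $dl$ a Haar measure.

By the equivariant Chern--Weil construction (\cite{BV}; see
\cite[Chapter 7]{BGV}), an $L$-invariant smooth function on $\fl$, evaluated on
$R_y$, gives a closed $G$-equivariant form on $M$. In particular this holds for
$$\theta_\zeta(y)=\int_Le^{i\langle\zeta,\Ad_lR_y\rangle}dl\qquad
(\zeta\in\fl^*).$$
Since $\langle\zeta,\Ad_l\iota_y\omega\rangle$ is real and linear in $y$, the
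form $\gamma\theta_\zeta$ has moderate growth. So have its derivatives in
$\zeta$, locally uniformly in $\zeta$.

\begin{theorem}[De Concini--Procesi--Vergne]\label{free}
Let $f_1\in C_c^\infty(\fl^*)$ and $f_2\in C_c^\infty(\g^*)$. The function
$\zeta\mapsto\langle\infdex_G^{\sigma_M}([\gamma\theta_\zeta]),f_2\rangle$ is
smooth, and
$$
\langle\infdex_{G\times L}^{\sigma}(\pi^*[\gamma]),f_1f_2\rangle
=i^r\int_{\fl^*}\langle\infdex_G^{\sigma_M}([\gamma\theta_\zeta]),f_2\rangle\,
f_1(\zeta)\,d\zeta .
$$
\end{theorem}

\begin{proof}
For $s>0$, put
$$
W=\{(t,n,\zeta)\in[0,1]\times N\times\fl^*:\ s\mu_L(n)=t\zeta\},\qquad
\lambda=s\sigma+(1-t)\langle\zeta,\omega\rangle .
$$
The part $t>0$ of $W$ is $(0,1]\times N$. Near a point of $P$, take coordinates
$(p,u)$ on $N$ with $u=\mu_L$. Then $W$ is locally the graph $u=t\zeta/s$ over
the variables $(t,p,\zeta)$. Hence $W$ is an oriented $G\times L$-manifold. Its
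boundary consists of $N$, at $t=1$, and of $P\times\fl^*$ with the opposite
orientation, at $t=0$. The $\fl^*$-component of $\mu_\lambda$ is
$s\mu_L+(1-t)\zeta=\zeta$.

Choose $c$ such that $f=f_1f_2$ is supported in the open ball of radius $c$ of
the orthogonal sum $\g^*\oplus\fl^*$. Choose an invariant function
$\chi\in C_c^\infty(\fl^*)$ equal to $1$ for $|\zeta|\le c$. The form
$\beta=\chi(\zeta)\psi$ has compact support on $W$, and
$$D\beta=d\chi\wedge\psi+\chi D\psi .$$
On the support of the first term, $|\mu_\lambda|\ge|\zeta|\ge c$. On the
support of the second, $\mu$ is bounded away from zero and $\mu_\lambda-s\mu$
is bounded independently of $s$, so $|\mu_\lambda|\ge c$ for large $s$. By
Proposition \ref{key}, the two ends of $W$ therefore give the same value on $f$
for large $s$.

At $t=1$ we have $\lambda=s\sigma$, and $\beta-\psi$ is supported where
$|s\mu_L|\ge c$. This end gives $\langle F_N(s\sigma,\psi),f\rangle$.

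At $t=0$ we have $\beta=\chi(\zeta)\pi^*\gamma(y)$ and, for $y\in\g$ and
$x\in\fl$,
$$
D\lambda(y,x)=s\pi^*D\sigma_M(y)+\langle\zeta,x\rangle
+\langle\zeta,d\omega-\iota_y\omega\rangle+\sum_jd\zeta_j\wedge\omega_j .
$$
Integration in $x$ turns $e^{i\langle\zeta,x\rangle}\hat f_1(x)$ into
$f_1(\zeta)$, and we may drop $\chi$, which equals $1$ on the support of $f$.
Only the last sum contains the $d\zeta_j$, so only the term $i^r\nu$ of its
exponential contributes to the integral. Since $\omega_j\wedge\nu=0$ for all
$j$, we may then replace $d\omega$ by $R$. This end gives
$$
i^r\int_{P\times\fl^*}\int_\g
\pi^*\big(e^{isD\sigma_M(y)}\gamma(y)\big)\,e^{i\langle\zeta,R_y\rangle}
f_1(\zeta)\,\nu\,\hat f_2(y)\,dy .
$$
The form $R_y$ is horizontal and $l^*R_y=\Ad_lR_y$. Integrating over the
$L$-orbits in $P$, we conclude that for large $s$
$$
\langle F_N(s\sigma,\psi),f\rangle
=i^r\int_{\fl^*}\langle F_M(s\sigma_M,\gamma\theta_\zeta),f_2\rangle\,
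f_1(\zeta)\,d\zeta .
$$
Apply \eqref{cauchy} to $\gamma\theta_\zeta$ and to its derivatives in $\zeta$,
whose equivariant differentials are all supported in $\supp D\gamma$. It shows
that $\langle F_M(s\sigma_M,\gamma\theta_\zeta),f_2\rangle$ converges as
$s\to\infty$, together with all its derivatives in $\zeta$, uniformly on
compact sets. Both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, {\em Elliptic operators and compact groups},
Lecture Notes in Mathematics 401, Springer, 1974.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, {\em Heat kernels and Dirac
operators}, Grundlehren der mathematischen Wissenschaften 298, Springer, 1992.

\bibitem{BV} N. Berline, M. Vergne, {\em Z\'eros d'un champ de vecteurs et
classes caract\'eristiques \'equivariantes}, Duke Math. J. 50 (1983), 539--549.

\bibitem{DPV} C. De Concini, C. Procesi, M. Vergne, {\em The infinitesimal
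index}, J. Inst. Math. Jussieu 12 (2013), 297--334; arXiv:1003.3525.

\bibitem{Fu} W. Fulton, {\em Intersection theory}, Springer, 1984.

\bibitem{GGK} V. Ginzburg, V. Guillemin, Y. Karshon, {\em Cobordism theory and
localization formulas for Hamiltonian group actions}, Internat. Math. Res.
Notices (1996), no. 5, 221--234; arXiv:dg-ga/9601003.

\bibitem{HK} M. Harada, Y. Karshon, {\em Localization for equivariant
cohomology with varying polarization}, Comm. Anal. Geom. 20 (2012), 869--947;
arXiv:1012.3727.

\bibitem{JK} L.~C. Jeffrey, F.~C. Kirwan, {\em Localization for nonabelian
group actions}, Topology 34 (1995), 291--327.

\bibitem{Pa} P.-E. Paradan, {\em The moment map and equivariant cohomology with
generalized coefficients}, Topology 39 (2000), 401--444.

\bibitem{Wi} E. Witten, {\em Two dimensional gauge theories revisited},
J. Geom. Phys. 9 (1992), 303--368.

\bibitem{Wo} C.~T. Woodward, {\em Localization for the norm-square of the
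moment map and the two-dimensional Yang--Mills integral}, J. Symplectic Geom. 3
(2005), 17--54.

\end{thebibliography}

\end{document}
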